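\documentclass[a4paper,12pt]{article}
\usepackage[top=3.1cm,bottom=2.6cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of the El-Zahar Type Theorem\\ for Loose Cycles in $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be an $n$-vertex disjoint union of $3$-uniform loose cycles, exactly $k$ of which have an odd number of hyperedges. Cheng, Rao, Wang and Zhao proved that every $n$-vertex $3$-graph with minimum codegree at least $(n+2k)/4+o(n)$ contains $\cC$. We give a short elementary proof of this theorem, which treats all cycle lengths at once. An averaging argument places the vertices of $\cC$ so that almost all hyperedges are present, and each missing hyperedge is then repaired by permuting four vertices. No regularity lemma, blow-up lemma or earlier result on loose cycles is needed. The only result we quote is the K\H{o}v\'ari--S\'os--Tur\'an theorem.
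\end{abstract}

\textbf{Keywords}: loose cycles, codegree, absorbing method, spanning subhypergraphs

\section{Introduction}\label{sec:intro}

Two basic results on cycles in dense graphs are Dirac's theorem \cite{Dirac} on Hamilton cycles and the Corr\'adi--Hajnal theorem \cite{CH} on triangle factors. El-Zahar \cite{ElZ} conjectured a common generalization: if $n_1,\ldots,n_r\geq 3$ sum to $n$, then minimum degree $\sum_i\lceil n_i/2\rceil$ forces an $n$-vertex graph to contain disjoint cycles of lengths $n_1,\ldots,n_r$. For large $n$ this is a theorem of Abbasi \cite{Abbasi}.

We are concerned with the corresponding problem for $3$-uniform hypergraphs, or \emph{$3$-graphs}. Write $(xyz)$ for the hyperedge $\{x,y,z\}$, and $N_{\cH}(x,y)$ for the set of vertices $z$ with $(xyz)\in E(\cH)$. The least value of $|N_{\cH}(x,y)|$ over distinct $x,y$ is the \emph{minimum codegree} $\delta_2(\cH)$. For even $t\geq 6$, the \emph{loose cycle} $C_t$ has vertices $v_1,\ldots,v_t$ and hyperedges $(v_1v_2v_3),(v_3v_4v_5),\ldots,(v_{t-1}v_tv_1)$. Its \emph{length} is $t/2$.

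K\"uhn and Osthus \cite{KO} showed that the codegree threshold for a loose Hamilton cycle is $(1/4+o(1))n$, and Czygrinow and Molla \cite{CM} removed the error term. For a spanning union of copies of one fixed loose cycle, the threshold was found asymptotically by Mycroft \cite{Mycroft} and exactly by Czygrinow \cite{Czy}. The case of $C_6$ was settled independently by Gao and Han \cite{GH}. Cheng, Rao, Wang and Zhao \cite{CRWZ} then allowed arbitrary lengths.

\begin{theorem}[\cite{CRWZ}]\label{main}
Given $\eta>0$, there is $n_0$ with the following property. Suppose that $n\geq n_0$, that $\cC$ is the vertex-disjoint union of loose cycles $C_{n_1},\ldots,C_{n_r}$ with $n_1+\cdots+n_r=n$, and that exactly $k$ of these cycles have odd length. Then every $n$-vertex $3$-graph $\cH$ with
\[
\delta_2(\cH)\geq \frac{n+2k}{4}+\eta n
\]
has a spanning subhypergraph isomorphic to $\cC$.
\end{theorem}

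As observed in \cite{CRWZ}, the term $(n+2k)/4$ cannot be lowered. Each vertex of $\cC$ lies in at most two hyperedges, so a vertex cover of $\cC$ has at least $\sum_i\lceil n_i/4\rceil=(n+2k)/4$ vertices. Hence $\cC$ is not contained in the $3$-graph of all triples meeting a fixed set of $(n+2k)/4-1$ vertices.

The proof in \cite{CRWZ}, the only one we know of, combines the weak hypergraph regularity lemma, a tiling lemma from \cite{Mycroft} and the transversal blow-up lemma of Cheng and Staden \cite{CS}. It distinguishes several cases according to the cycle lengths, and in some of them it invokes the theorems of \cite{KO,CM,Czy}. Our purpose is to prove Theorem~\ref{main} without any of these tools and without such cases.

Section~\ref{sec:prelim} contains notation, two standard estimates and a labelling of $\cC$. The two lemmas that carry the argument are proved in Section~\ref{sec:lemmas} and combined in Section~\ref{sec:proof}. We close with some remarks in Section~\ref{sec:remarks}.

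\medskip
\textbf{Proof sketch of the main theorem.}
We work with bijections from $V(\cC)$ to $V(\cH)$, and call a hyperedge of $\cC$ broken if its image is not in $\cH$.

\textbf{Step 1:} Choose a few random two-edge paths in $\cH$, and embed a short initial segment of $\cC$ greedily so that it runs through all of them.

\textbf{Step 2:} Cut the rest of $\cC$ into intervals of constant size, and embed as many of these as possible. Averaging shows that only boundedly many are left out, so few hyperedges are broken.

\textbf{Step 3:} Repair the broken hyperedges one at a time, using one path from Step 1 for each. Since the hyperedges joining different intervals are repaired like all the others, we need no connecting lemma and no reservoir.

Steps 1 and 3 are an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Absorption by switching vertices inside a partial embedding was used by B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP}. Rao, Sanhueza-Matamala, Sun, Wang and Zhou \cite{RSSWZ} follow a similar three-step plan for expansions of trees. Our absorber lets a vertex of degree one and a vertex of degree two exchange roles, as does the seven-vertex absorber of Bu\ss, H\`an and Schacht \cite{BHS}. The closest results to Step 2 are the almost perfect tiling results of Mycroft \cite{Mycroft} and of Gao, Han and Zhao \cite{GHZ}, which concern copies of a single tile and are proved with regularity. Enlarging a maximal tiling by a local exchange is a standard device (see, e.g., \cite{KO}), and complete partite subhypergraphs of constant size replace regularity also in work of Lang \cite{Lang}.

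\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}

Let $[n]=\{1,\ldots,n\}$. A $3$-graph is \emph{$3$-partite} if its vertices can be split into three \emph{classes}, each of which meets every hyperedge exactly once. A \emph{$2$-path} is a sequence $(a,v,z,x,b)$ of distinct vertices such that $(avz)$ and $(zxb)$ are hyperedges. We call $v,z,x$ its \emph{inner vertices}.

Let $\cF$ and $\cH$ be $3$-graphs and let $\phi:V(\cF)\to V(\cH)$ be injective. A hyperedge $e$ of $\cF$ is \emph{broken} if $\phi(e)\notin E(\cH)$. We say that $\phi$ \emph{embeds} a set $Z\subseteq V(\cF)$ if no hyperedge contained in $Z$ is broken.

\subsection{Basic estimates}

We use the K\H{o}v\'ari--S\'os--Tur\'an theorem in the following form.

\begin{theorem}[\cite{KST}]\label{kst}
For every positive integer $D$ and every $\rho>0$ there is $t_0=t_0(D,\rho)$ such that every graph with $s>t_0$ vertices and at least $\rho\binom{s}{2}$ edges contains the complete bipartite graph $K_{D,D}$.
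\end{theorem}

We also need a standard tail bound.

\begin{fact}\label{tail}
Let $I_1,\ldots,I_m$ be $\{0,1\}$-valued random variables such that, for each $j$, we always have $\mathbb{P}(I_j=1\mid I_1,\ldots,I_{j-1})\geq c$. Then $I=\sum_j I_j$ satisfies $\mathbb{P}(I\leq cm/2)\leq(2/\mathrm{e})^{cm/2}$.
\end{fact}

\begin{proof}
Conditioning on one variable at a time gives $\mathbb{E}[2^{-I}]\leq(1-c/2)^m\leq \mathrm{e}^{-cm/2}$. Now apply Markov's inequality to $2^{-I}$.
\end{proof}

\subsection{Labelling the cycles}\label{sec:label}

Let $\cC$ be as in Theorem~\ref{main}. We identify $V(\cC)$ with $[n]$ by listing the cycles one after another. Thus each cycle occupies an interval $\{f,\ldots,g\}$ with $f$ odd and $g$ even. Its hyperedges are the triples $\{i-1,i,i+1\}$ for even $i$ with $f<i<g$, together with the \emph{closing} hyperedge $\{g-1,g,f\}$. Note that every hyperedge contains exactly one even vertex, and every even vertex lies in exactly one hyperedge.

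\begin{fact}\label{label}
The $3$-graph $\cC$ has the following properties.
\begin{enumerate}[$(i)$]
\item It is $3$-partite, with a class $R$ of size $(n+2k)/4$.
\item For each $i$, at most two hyperedges meet both $[i]$ and $[n]\setminus[i]$.
\item If $10m\leq n$, then $[10m]$ contains vertex-disjoint $2$-paths $Q_1,\ldots,Q_m$ such that the inner vertices of each $Q_j$ lie in no hyperedge other than the two of $Q_j$.
\end{enumerate}
\end{fact}

\begin{proof}
$(i)$ In a cycle of length $\ell$, color the odd vertices red, blue, red, blue, and so on, except that the last one is green if $\ell$ is odd. Give each even vertex the color missing from its hyperedge. The cycle then has $\lfloor\ell/2\rfloor$ red odd vertices. It has one red even vertex if $\ell$ is odd, and none otherwise. So the red class has size $\sum_i\lceil n_i/4\rceil=(n+2k)/4$.

$(ii)$ Such a hyperedge belongs to the cycle containing $i$. It is either the closing hyperedge or the unique hyperedge containing $i$ and $i+1$.

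$(iii)$ Split $[10m]$ into $m$ intervals $\{h,\ldots,h+9\}$, where $h$ is odd. Either $h,\ldots,h+4$ lie in one cycle, or a new cycle begins at $h+2$ or $h+4$. As cycles have at least six vertices, in both cases the interval contains five consecutive vertices of one cycle, the first of which is odd. They form a $2$-path as required.
\end{proof}

\section{Almost embedding and absorbing lemmas for 3-graphs}\label{sec:lemmas}

\subsection{Almost embedding lemma}

The first lemma is where the value $(n+2k)/4$ will be used.

\begin{lemma}[Almost embedding lemma]\label{almost}
For every $\eta>0$ and every positive integer $M$ there is $T=T(\eta,M)$ such that the following holds. Let $\cF$ be an $n$-vertex $3$-partite $3$-graph with a class $R$, and let $V(\cF)$ be partitioned into \emph{blocks} of size $M$, except that one block may be smaller. If $\cH$ is an $n$-vertex $3$-graph with $\delta_2(\cH)\geq|R|+\eta n$, then there is a bijection $\phi:V(\cF)\to V(\cH)$ such that the blocks not embedded by $\phi$ contain at most $T$ vertices in total.
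\end{lemma}

\begin{proof}
Put
\[
K=\lceil 4/\eta\rceil,\qquad D=(K+1)M,\qquad \rho=2^{-KM}/K,\qquad T=\max\{t_0(D,\rho),KM\}.
\]
Choose a bijection $\phi$ that embeds as many blocks as possible, and let $U\subseteq V(\cH)$ be the image of the union of the other blocks. Suppose for a contradiction that $|U|>T$.

Partition $V(\cF)$ into \emph{bundles}, each a union of $K$ blocks, except that one may have fewer. Since $n>KM$, the number of bundles is $\lceil n/(KM)\rceil\leq 2n/(KM)$. For a pair $xy\in\binom{U}{2}$ and a bundle $B$, let
\[
\sigma(xy,B)=|N_{\cH}(x,y)\cap\phi(B)|-|R\cap B|.
\]
Every pair satisfies $\sum_B\sigma(xy,B)=|N_{\cH}(x,y)|-|R|\geq\eta n$. Hence there is a bundle $B$ for which the mean of $\sigma(xy,B)$ over all pairs is at least $\eta KM/2\geq 2M$. As $\sigma(xy,B)\leq KM$ always holds, at least a $1/K$ proportion of the pairs have $\sigma(xy,B)\geq M$.

The set $N_{\cH}(x,y)\cap\phi(B)$ takes at most $2^{KM}$ values. So at least $\rho\binom{|U|}{2}$ of these pairs give the same set $S\subseteq\phi(B)$, and
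\[
|S|\geq|R\cap B|+M.
\]
By Theorem~\ref{kst}, there are disjoint sets $X,Y\subseteq U$ of size $D$ such that $S\subseteq N_{\cH}(x,y)$ for all $x\in X$ and $y\in Y$. In particular $S$ is disjoint from $X\cup Y$, and every triple with one vertex in each of $S,X,Y$ is a hyperedge of $\cH$.

Take a block $B_0$ that $\phi$ does not embed, and let $Z=B\cup B_0$. Then $|R\cap Z|\leq|S|$ and $|Z|\leq D$. We can therefore embed all of $Z$, by sending $R\cap Z$ into $S$ and the other two classes into $X$ and $Y$. This uses only vertices of $\phi(B)\cup U$. The blocks outside $B$ that $\phi$ embeds have images disjoint from $\phi(B)\cup U$, so we may keep $\phi$ on them. Extend the resulting injection arbitrarily to a bijection. It embeds $B_0$ as well as every block embedded by $\phi$, a contradiction.
\end{proof}

\subsection{Absorbing lemma}

\begin{definition}\label{def:abs}
Let $p,u,q$ be distinct vertices of $\cH$. A $2$-path $(a,v,z,x,b)$ in $\cH$ is an \emph{absorber} for $(p,u,q)$ if $(pvq)$ and $(aux)$ are hyperedges of $\cH$.
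\end{definition}

Such a path can give up $v$ and take in $u$ without changing its ends:
\begin{equation}\label{switch}
(p,u,q),\ (a,v,z,x,b)\quad\longrightarrow\quad(p,v,q),\ (a,u,x,z,b).
\end{equation}
The three triples $(pvq)$, $(aux)$ and $(xzb)$ needed on the right are hyperedges, whether or not $(puq)$ is one.

\begin{lemma}[Absorbing lemma]\label{absorb}
Let $0<\beta\leq 1/200$, let $n$ be sufficiently large, and put $m=\lfloor\beta n\rfloor$. Every $n$-vertex $3$-graph $\cH$ with $\delta_2(\cH)\geq n/4$ contains vertex-disjoint $2$-paths $P_1,\ldots,P_m$ such that every triple $(p,u,q)$ of distinct vertices has at least $m/10^4$ absorbers among them.
\end{lemma}

\begin{proof}
For $j=1,\ldots,m$, choose $P_j$ uniformly at random from the $2$-paths disjoint from $P_1,\ldots,P_{j-1}$. There are at most $n^5$ candidates. Given $(p,u,q)$, we obtain a candidate that is an absorber by picking, in this order,
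\[
a\in V(\cH),\quad v\in N_{\cH}(p,q),\quad x\in N_{\cH}(a,u),\quad z\in N_{\cH}(a,v),\quad b\in N_{\cH}(z,x),
\]
each time avoiding $p,u,q$, the earlier paths and the vertices already picked. Each pick can be made in at least $n/4-5m-7\geq n/5$ ways. So $P_j$ exists and, whatever the earlier paths are, it is an absorber for $(p,u,q)$ with probability at least $c=5^{-5}$.

By Fact~\ref{tail} and the union bound, the probability that some triple has at most $cm/2$ absorbers is at most $n^3(2/\mathrm{e})^{cm/2}<1$. Since $c/2>10^{-4}$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We may assume that $\eta\leq 1/10$. Let $M=\lceil 10^6/\eta\rceil$, and let $T=T(\eta/2,M)$ be given by Lemma~\ref{almost}. Let $n$ be sufficiently large in terms of $\eta$, and put $m=\lfloor\eta n/20\rfloor$. Label $\cC$ as in Section~\ref{sec:label}, and take $R$ and $Q_1,\ldots,Q_m$ from Fact~\ref{label}.

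\subsection{Step 1}

Apply Lemma~\ref{absorb} with $\beta=\eta/20$ to get $P_1,\ldots,P_m$. We define an injection $\phi$ on $A=[10m]$ as follows. First map each $Q_j$ to $P_j$, term by term. Next map the remaining odd vertices of $A$ to arbitrary unused vertices. Finally take the remaining even vertices $i\in A$ one at a time. If the hyperedge $\{i',i,i''\}$ containing $i$ lies in $A$, map $i$ to an unused vertex of $N_{\cH}(\phi(i'),\phi(i''))$. One exists because $10m<\delta_2(\cH)$. Otherwise map $i$ to any unused vertex. In this way no hyperedge inside $A$ is broken.

\subsection{Step 2}

Delete $A$ from $\cC$ and $\phi(A)$ from $\cH$, and call the results $\cF$ and $\cH'$. Both have $n'=n-10m$ vertices. The set $R\setminus A$ is a class of $\cF$, and
\[
\delta_2(\cH')\geq\frac{n+2k}{4}+\eta n-10m\geq|R\setminus A|+\frac{\eta}{2}\,n'.
\]
Split $[n]\setminus A$ into consecutive intervals of size $M$, the last possibly shorter. Apply Lemma~\ref{almost} to $\cF$ and $\cH'$ with these intervals as blocks, and use the bijection it gives to extend $\phi$ to a bijection $V(\cC)\to V(\cH)$.

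There are at most $n/M+1$ blocks. So by Fact~\ref{label}$(ii)$, at most $2n/M+2$ hyperedges of $\cC$ lie neither inside $A$ nor inside a block. Any other broken hyperedge lies in a block that is not embedded. There are at most $T$ of those, because distinct hyperedges have distinct even vertices. Thus the number of broken hyperedges is at most
\begin{equation}\label{few}
\frac{2n}{M}+2+T\leq\frac{3\eta n}{10^6}\leq\frac{m}{10^4}.
\end{equation}

\subsection{Step 3}

We now modify $\phi$ repeatedly. Call $Q_j$ \emph{intact} if the current bijection maps it to $P_j$ term by term. At the start every $Q_j$ is intact. Each modification will reduce the number of broken hyperedges by one and spoil only one intact path.

Suppose that a broken hyperedge $e=\{i',i,i''\}$ remains, where $i$ is even, and let $(p,u,q)=(\phi(i'),\phi(i),\phi(i''))$. By \eqref{few}, fewer than $m/10^4$ modifications have been made so far. Hence there is an intact $Q_j$ for which $P_j=(a,v,z,x,b)$ is an absorber for $(p,u,q)$. Being broken, $e$ is not a hyperedge of any intact path. It follows that $i$ lies on no intact path, and that $e$ contains no inner vertex of $Q_j$.

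Change $\phi$ as in \eqref{switch}: send $i$ to $v$, and send the inner vertices of $Q_j$ to $u,x,z$ in place of $v,z,x$. This permutes four images, so $\phi$ is still a bijection, and all other intact paths stay intact. The only hyperedges containing one of the four moved vertices are $e$ and the two hyperedges of $Q_j$. Their new images are $(pvq)$, $(aux)$ and $(xzb)$, which all belong to $\cH$. So $e$ is repaired and no hyperedge becomes broken.

The process ends with a bijection that has no broken hyperedge, that is, with a spanning copy of $\cC$ in $\cH$. \qed

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item The proof gives an explicit $n_0$. By \cite{KST}, a $K_{D,D}$-free graph on $s$ vertices has at most $s^{2-1/D}+Ds$ edges, so $t_0(D,\rho)=(8/\rho)^D$ suffices in Theorem~\ref{kst}. In our application both $D$ and $\log(1/\rho)$ are $O(\eta^{-2})$, and hence $n_0=2^{O(\eta^{-4})}$. In other words, the term $\eta n$ in Theorem~\ref{main} can be replaced by $O(n/(\log n)^{1/4})$.

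\item Gao and Han \cite{GH} asked whether, in their setting, the vertex set of $\cH$ is \emph{closed} with respect to $C_6$. For this it is enough that any two vertices $u,v$ admit $\Omega(n^5)$ five-element sets that span a $C_6$ with each of $u$ and $v$. The switch \eqref{switch} shows that this holds as soon as $\delta_2(\cH)=\Omega(n)$. Indeed, pick any $a$, and then $x\in N_{\cH}(a,u)$, $z\in N_{\cH}(a,v)$, $b\in N_{\cH}(z,x)$ and $w\in N_{\cH}(a,b)$, keeping all seven vertices distinct. Both $(aux),(xzb),(bwa)$ and $(avz),(zxb),(bwa)$ are copies of $C_6$.

\item It is conjectured in \cite{CRWZ} that $\delta_2(\cH)\geq(n+2k)/4$ already suffices when $n$ is large. Our argument does not give this, since it uses the extra $\eta n$ both to set the absorbers aside and to find the surplus in Lemma~\ref{almost}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Abbasi} S. Abbasi, \emph{The solution of the El-Zahar problem}, PhD thesis, Rutgers University, 1998.

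\bibitem{BMPP} J. B\"ottcher, R. Montgomery, O. Parczyk and Y. Person, Embedding spanning bounded degree graphs in randomly perturbed graphs, \emph{Mathematika} 66 (2020), 422--447.

\bibitem{BHS} E. Bu\ss, H. H\`an and M. Schacht, Minimum vertex degree conditions for loose Hamilton cycles in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 658--678.

\bibitem{CRWZ} Y. Cheng, M. Rao, G. Wang and Y. Zhao, An El-Zahar type theorem in 3-graphs under codegree condition, arXiv:2409.20535.

\bibitem{CS} Y. Cheng and K. Staden, Transversals via regularity, arXiv:2306.03595.

\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 423--439.

\bibitem{Czy} A. Czygrinow, Tight co-degree condition for packing of loose cycles in 3-graphs, \emph{J. Graph Theory} 83 (2016), 317--333.

\bibitem{CM} A. Czygrinow and T. Molla, Tight codegree condition for the existence of loose Hamilton cycles in 3-graphs, \emph{SIAM J. Discrete Math.} 28 (2014), 67--76.

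\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{ElZ} M. H. El-Zahar, On circuits in graphs, \emph{Discrete Math.} 50 (1984), 227--230.

\bibitem{GH} W. Gao and J. Han, Minimum codegree threshold for $C_6^3$-factors in 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 26 (2017), 536--559; arXiv:1508.05152.

\bibitem{GHZ} W. Gao, J. Han and Y. Zhao, Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles, \emph{Combin. Probab. Comput.} 28 (2019), 840--870.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{KO} D. K\"uhn and D. Osthus, Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree, \emph{J. Combin. Theory Ser. B} 96 (2006), 767--821.

\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.

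\bibitem{Mycroft} R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 138 (2016), 60--132.

\bibitem{RSSWZ} M. Rao, N. Sanhueza-Matamala, L. Sun, G. Wang and W. Zhou, Degree conditions for spanning expansion hypertrees, arXiv:2507.08324.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\end{thebibliography}

\end{document}
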